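\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\calL}{\mathcal L}
\newcommand{\calW}{\mathcal W}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title[Schr\"odinger propagators of Riemannian metrics]{Sharp loss and rigidity for Schr\"odinger propagators of Riemannian metrics on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a Riemannian metric on $\rd$, $d\ge2$, which is Euclidean outside a compact set. For every non-trapping $g$ and all $1\le p,q\le\infty$, we find the exact number of derivatives lost by $e^{it\Delta_g}$ on the modulation space $M^{p,q}$, endpoint included. All such metrics with nonzero curvature have the same loss,
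\[
\max\big\{d|1/q-1/2|,\ (d-2)|1/q-1/2|+|1/p-1/2|\big\}.
\]
Without any assumption on trapping, we determine all cases in which there is no loss. In particular, the propagator at a single nonzero time is bounded on $M^{p,2}$, $p\ne2$, if and only if $g$ is flat. We also find the optimal loss on $M^p$ for the class of uniformly elliptic metrics with bounded derivatives.
\end{abstract}
\maketitle

\section{Introduction}
The object of this paper is the propagator $e^{it\Delta_g}$ of the equation
\[
i\partial_tu+\Delta_gu=0\qquad\text{on }\rr\times\rd,\quad d\ge2,
\]
where $\Delta_g$ is the Laplace--Beltrami operator of a smooth metric $g$. Except in Theorem \ref{T3}, $g$ coincides with the Euclidean metric $g_0$ outside a compact set. We distinguish three cases.
\begin{itemize}
\item Euclidean: $g=g_0$.
\item Flat: the curvature tensor of $g$ vanishes identically, although $g$ may differ from $g_0$.
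\item Curved: the curvature tensor is nonzero somewhere.
\end{itemize}
The metric is \emph{non-trapping} if every geodesic leaves every compact set in both time directions. Flat metrics are non-trapping.

Modulation spaces are used for Schr\"odinger equations because $e^{it\Delta}$ is bounded on every $M^{p,q}$ \cite{BGOR}, whereas it loses $2d|1/p-1/2|$ derivatives on $L^p$ \cite{Mi}. See \cite{Po} for a recent survey. Boundedness on $M^p=M^{p,p}$ is known for potentials of at most quadratic growth \cite{KKI} and for rough Hamiltonians with bounded second derivatives \cite{CNR2}. Magnetic fields are treated in \cite{FW}. Sharp losses were found for unimodular multipliers in \cite{MNRTT}, and by Guo--Zhao \cite{GZ} for Fourier integral operators (FIOs) with Sj\"ostrand symbols and phases of mild, critical and high growth.

None of these results covers a variable metric. The second $x$-derivatives of the Hamiltonian $|\xi|_g^2$ are of size $|\xi|^2$, and the resulting phases lie outside all the growth classes of \cite{GZ}. The microlocal structure of $e^{it\Delta_g}$ is well understood for non-trapping metrics \cite{CKS,HW,IN}. To our knowledge, however, its mapping properties on modulation spaces have not been determined.

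\textbf{The first aim} is to determine them completely in the non-trapping case. Throughout, we write
\[
\alpha=|1/q-1/2|,\qquad \beta=|1/p-1/2|,\qquad
\sigma=\max\{d\alpha,\ (d-2)\alpha+\beta\}.
\]
The space $M^{p,q}_s$ carries the weight $\lan\xi\ran^s$. Boundedness always means a norm inequality for Schwartz functions.

\begin{theorem}[Sharp loss on $M^{p,q}$]\label{T1}
Let $g$ be non-trapping, $t\neq0$, $1\le p,q\le\infty$ and $s\in\rr$. The following statements are equivalent.
\begin{enumerate}
\item $e^{it\Delta_g}\in\calL(M^{p,q}_s,M^{p,q})$.
\item The exponent $s$ satisfies
\[
s\ge\begin{cases}
0&\text{if }g=g_0,\\
d\alpha&\text{if $g$ is flat and }g\ne g_0,\\
\sigma&\text{if $g$ is curved}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

Remarks on Theorem \ref{T1}:
\begin{enumerate}
\item The loss is optimal for each individual metric and each $t\ne0$. In \cite{GZ}, by contrast, optimality refers to a class of phases and is shown by examples.
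\item The closest earlier result is due to Cordero--Nicola--Rodino \cite{CNR1}. They proved that compactly supported FIOs with phase homogeneous of degree one lose at most $d|1/p-1/2|$ derivatives on $M^p$, and that some changes of variables attain this loss. The exponent $d\alpha$ comes from that mechanism, which goes back to the Beurling--Helson theorem.
\item The exponent $(d-2)\alpha+\beta$ comes from infinite speed of propagation. A wave of frequency $N$ crosses the perturbation in time $1/N$, so about $N$ separate scattering events fit into unit time. Each of them mixes the $N^{d-1}$ unit frequency cubes of an energy shell.
\item The proof has two main ingredients.
\begin{itemize}
\item \textbf{Time averages of localized operators.} Proposition \ref{Ploc} obtains the exponent $\sigma$ from an $L^2$ bound alone. Caustics therefore play no role in the upper estimate.
\item \textbf{Automatic maximal rank.} Proposition \ref{Prank} shows that the scattering of geodesics by a curved metric is nondegenerate somewhere. No genericity assumption is needed. Here we use an argument of Hartman--Nirenberg \cite{HN} and a rigidity theorem of Croke \cite{Cr}.
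\end{itemize}
\end{enumerate}

\textbf{The second aim} is to decide, for arbitrary geodesic flows, when a modulation space is preserved.

\begin{theorem}[Rigidity, trapping allowed]\label{T2}
Let $t\ne0$ and $1\le p,q\le\infty$. The following statements are equivalent.
\begin{enumerate}
\item $e^{it\Delta_g}\in\calL(M^{p,q})$.
\item Either $p=q=2$, or $g$ is flat and $q=2$, or $g=g_0$.
\end{enumerate}
Moreover, for $e^{it\Delta_g}\in\calL(M^{p,q}_s,M^{p,q})$, condition (2) of Theorem \ref{T1} is always necessary, and $s\ge d\alpha+\beta$ is always sufficient.
\end{theorem}

Remarks on Theorem \ref{T2}:
\begin{enumerate}
\item Boundedness on the Feichtinger algebra $M^1$, or on the Sj\"ostrand class $M^{\infty,1}$, forces $g=g_0$. So for $g\neq g_0$ the propagator is not a finite sum of products of the FIOs that are bounded on $M^1$ by \cite[Theorem 1.1]{GZ}.
\item On $M^{p,2}$ every curved metric loses exactly $|1/p-1/2|$ derivatives, however strong its trapping is. For trapping metrics and $q\ne2$ we do not determine the exact loss in general.
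\end{enumerate}

\textbf{The third aim} is to treat metrics with no condition at infinity.

\begin{theorem}[Sharp loss on $M^p$, non-decaying perturbations]\label{T3}
Let $t\ne0$, $1\le p\le\infty$ and $s\in\rr$. The following statements are equivalent.
\begin{enumerate}
\item $e^{it\Delta_g}\in\calL(M^p_s,M^p)$ for every uniformly elliptic metric $g$ whose coefficients are bounded with all their derivatives.
\item $s\ge2d|1/p-1/2|$.
\end{enumerate}
\end{theorem}

This is the loss of the free propagator on $L^p$. It is attained by a flat periodic metric.

Section 2 contains the analytic and geometric tools. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5, respectively.

\textbf{Notations.}
We write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $a_+=\max\{a,0\}$. An operator norm without subscript is taken on $L^2$. Implicit constants may depend on $g$, $t$, the exponents and fixed cutoffs, but never on the frequency $N$. The letter $L$ denotes an arbitrarily large exponent.

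\section{Preliminaries}

\subsection{Modulation spaces}
Fix a smooth $\rho\ge0$ supported in $[-1,1]^d$ with $\sum_{k\in\mathbb Z^d}\rho(\cdot-k)=1$. Set
\[
\square_k=\rho(D-k),\qquad
\|f\|_{M^{p,q}_s}=\big\|\lan k\ran^s\|\square_kf\|_{L^p}\big\|_{l^q_k},\qquad U_0(r)=e^{ir\Delta}.
\]
We use the duality between $M^{p,q}$ and $M^{p',q'}$. Rotations, and multiplication by functions bounded with all their derivatives, are bounded on $M^{p,q}_s$. Also $\|U_0(r)\|_{\calL(M_s^{p,q})}\lesssim\lan r\ran^{d+1}$. See \cite{Gr,BGOR}.

Conjugation by $(\det g)^{1/4}$ turns $-\Delta_g$ into
\[
H=-\sum\partial_jg^{jk}\partial_k+V,
\]
where $V$ is real, smooth and supported in $\Gamma=\supp(g-g_0)$. We may thus work with the unitary group $U(t)=e^{-itH}$ on $L^2(dx)$. Since $H$ is real, we may assume $t>0$, and
\begin{equation}\label{sym}
\lan U(t)f,\phi\ran=\lan U(t)\bar\phi,\bar f\ran .
\end{equation}
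Fix a closed ball $B=\{|x|\le R\}$ containing $\Gamma$ in its interior.

For dyadic $N\ge1$ let $S_N=\sum_{N\le\lan k\ran<2N}\square_k$. Let $P_N$ be the orthogonal Fourier projection onto the union of the cubes $k+[-3,3]^d$, $N\le\lan k\ran<2N$. We write $N\sim N'$ if $C_0^{-1}\le N'/N\le C_0$, where $C_0$ is a large constant. By the definition of the norm, an operator $X$ belongs to $\calL(M_s^{p,q},M^{p,q})$ if
\begin{equation}\label{dyadic}
\|S_{N'}XS_N\|_{\calL(M^{p,q})}\lesssim
\begin{cases}N^s,&N\sim N',\\ (N+N')^{-L},&N\not\sim N'.\end{cases}
\end{equation}

\begin{lemma}\label{Lsyn}
Let finitely many functions $G_m$ be supported in a fixed ball. Let $r_m\in[-t,t]$ be $1/N$-separated, and let $\lan k\ran\gtrsim N$. Then
\[
\Big\|\sum_m\square_kU_0(r_m)G_m\Big\|_{L^p}\lesssim\|\gamma_k(G_m)\|_{l^p_m},
\qquad \gamma_k(G)=\sup_\xi\lan\xi-k\ran^{-d-1}|\hat G(\xi)|.
\]
\end{lemma}
\begin{proof}
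The function $\hat G_m$ is reproduced by convolution with a fixed Schwartz function. Hence its derivatives on $k+[-1,1]^d$ are $O(\gamma_k(G_m))$. Integration by parts gives
\[
|\square_kU_0(r_m)G_m(x)|\lesssim\gamma_k(G_m)\lan x-2r_mk\ran^{-d-1}.
\]
Each unit ball contains $O(1)$ of the points $2r_mk$, so Schur's test applies.
\end{proof}

\subsection{Time averages of localized operators}
Let $w$ be a real Schwartz function with $\supp\hat w\subset[-1,1]^d$. For $K\in\calL(L^2)$ put
\[
K(r)=S_{N'}U_0(-r)\,w^2Kw^2\,U_0(r)S_N .
\]

\begin{proposition}\label{Ploc}
Let $1\le p,q\le\infty$.
\begin{enumerate}
\item For all $N,N'$ we have $\|K(0)\|_{\calL(M^{p,q})}\lesssim(N+N')^{d\alpha}\|K\|$.
\item If $N\sim N'$ and $I\subset[0,t]$ is an interval, then
\[
\Big\|N\int_IK(r)\,dr\Big\|_{\calL(M^{p,q})}\lesssim N^\sigma\|K\|.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Assume $\|K\|=1$. In case (1) let $\mu=\delta_0$ and $\nu=1$. In case (2) let $d\mu=N1_I\,dr$ and $\nu=N$. We have to estimate $T=\int K(r)\,d\mu(r)$.

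Suppose that $\hat f$ is supported in $k+[-1,1]^d$, where in case (2) $\lan k\ran$ is comparable to $N$. For $|r|\le t$, $U_0(r)$ acts on $f$ by convolution with a kernel of size $O(\lan x-2rk\ran^{-d-1})$. Thus
\[
\|wU_0(r)f\|_{L^2}\lesssim\int\lan y+2rk\ran^{-d-1}|f(y)|\,dy .
\]
Since $\sup_y\int\lan y+2rk\ran^{-d-1}d\mu(r)\lesssim1$, Schur's test yields
\begin{equation}\label{res}
\|wU_0(r)f\|_{L^p(\mu;L^2)}\lesssim\|f\|_{L^p}.
\end{equation}

\textbf{The case $q=2$.} Combine \eqref{res} with H\"older's inequality in $r$ if $p\ge2$, and with Bernstein's inequality if $p\le2$. The functions $wU_0(r)\square_kf$ have boundedly overlapping spectra, so for all $f$
\begin{equation}\label{res2}
\|wU_0(r)S_Nf\|_{L^2(\mu;L^2)}\lesssim\nu^{(1/2-1/p)_+}\|f\|_{M^{p,2}} .
\end{equation}
Applying this to both entries of $\lan Tf,\phi\ran$ gives $\|T\|_{\calL(M^{p,2})}\lesssim\nu^\beta$.

\textbf{The cases $q=1,\infty$.} Write $T=\sum T_{k'k}$, where $T_{k'k}$ is defined with $\square_{k'},\square_k$ in place of $S_{N'},S_N$. Let $\Pi_k$ be the Fourier projection onto $k+[-3,3]^d$. Using \eqref{res} with $p$ and $p'$, we get
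\begin{equation}\label{block}
\|T_{k'k}f\|_{L^p}\lesssim\kappa_{k'k}\|\square_kf\|_{L^p},\qquad
\kappa_{k'k}=\min\{\|\Pi_{k'}Kw\Pi_k\|,\|\Pi_{k'}wK\Pi_k\|\}.
\end{equation}
The Hilbert--Schmidt norm of $w\Pi_k$ is finite and independent of $k$. Hence
\[
\sum_{k'}\kappa_{k'k}^2\lesssim\|Kw\Pi_k\|^2_{HS}\lesssim1,
\qquad\text{and likewise}\qquad\sum_k\kappa_{k'k}^2\lesssim1 .
\]
By Cauchy--Schwarz, any operator whose blocks satisfy \eqref{block}, with at most $n$ nonzero blocks in each row and column, has norm $O(n^{1/2})$ on $M^{p,1}$ and on $M^{p,\infty}$.

In case (1) take $n\lesssim(N+N')^d$. The Riesz--Thorin theorem for the spaces $l^q(L^p)$ then gives the assertion.

\textbf{Restriction to energy shells.} In case (2) choose $\theta\in\mathcal S(\rr)$ with $\int\theta=1$ and $\supp\hat\theta\subset[-1,1]$. With $\theta_N=N\theta(N\cdot)$, set
\[
T^\flat=\int\theta_N(r)U_0(-r)TU_0(r)\,dr=N\int(\theta_N*1_I)(r)K(r)\,dr .
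\]
We have $|1_I-\theta_N*1_I|(r)\lesssim\lan N\operatorname{dist}(r,\partial I)\ran^{-L}$. Part (1) and the polynomial bound for $U_0(r)$ therefore give
\[
\|T-T^\flat\|_{\calL(M^{p,q})}\lesssim N^{d\alpha}.
\]
The operator $T^\flat$ inherits from $T$ both \eqref{block} and the bound $N^\beta$ on $M^{p,2}$. Its kernel on the Fourier side contains the factor $\hat\theta((|\xi|^2-|\xi'|^2)/N)$. So its $(k',k)$ block vanishes unless $\big||k|-|k'|\big|\lesssim1$, and we may take $n\lesssim N^{d-1}$.

Finally, interpolate between $M^{p_0,2}$, with weight $1-2\alpha$, and $M^{p_1,1}$ or $M^{p_1,\infty}$, with weight $2\alpha$. As $p_1\in[1,\infty]$ is arbitrary, we can arrange $(1-2\alpha)|1/p_0-1/2|=(\beta-\alpha)_+$. Thus
\[
\|T^\flat\|_{\calL(M^{p,q})}\lesssim N^{(d-1)\alpha+(\beta-\alpha)_+}\le N^\sigma.\qedhere
\]
\end{proof}

\subsection{Semiclassical propagation}
Let $\Phi^\ell$ be the Hamiltonian flow of $|\xi|^2_g$, and let $\Phi_0^\ell(x,\xi)=(x+2\ell\xi,\xi)$. An $L^2$-bounded family $v=v_h$ is \emph{microlocalized} in a compact set $Z\subset\rr^{2d}$ if $v-\Op(c)v=O(h^\infty)$ in every Sobolev norm, whenever $c\in C_c^\infty$ equals $1$ near $Z$. We use the following standard facts, in which $\ell$ is fixed; see \cite{Zw,GS}. They hold uniformly over uniformly microlocalized families.
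\begin{itemize}
\item[(S1)] Let $\psi\in C_c^\infty(\rr)$, and suppose that $\psi(|\xi|_g^2)$ equals a constant $c$ near $Z$. If $v$ is microlocalized in $Z$, then $\psi(h^2H)v=cv+O(h^\infty)$.
\item[(S2)] (Egorov) For $c\in C_c^\infty$ we have $U(-\ell h)\Op(c)U(\ell h)=\Op(c\circ\Phi^\ell)+O(h)$ on $L^2$. If $v$ is microlocalized in $Z$, then $U(\ell h)v$ is microlocalized in $\Phi^\ell(Z)$.
\item[(S3)] Suppose that near $(x_0,\xi_0)$ the map $\Phi^\ell$ has the form $(x,\nabla_x\varphi)\mapsto(\nabla_\eta\varphi,\eta)$, with a generating function $\varphi(x,\eta)$. Let $(y_0,\eta_0)=\Phi^\ell(x_0,\xi_0)$, and let $\chi_1\in C_c^\infty$ equal $1$ near $y_0$. For $f$ microlocalized sufficiently near $(x_0,\xi_0)$, the function $v=\chi_1U(\ell h)f$ satisfies, uniformly in $\eta$,
\[
\hat v(\eta/h)=\int e^{-i\varphi(x,\eta)/h}a(x,\eta;h)f(x)\,dx+O(h^\infty).
\]
Here $a$ is bounded with all its derivatives and is supported in a prescribed small neighborhood of $(x_0,\eta_0)$.
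\end{itemize}
We also need a stationary phase bound in $\rr^n$. Let $\Psi$ be real with bounded derivatives. Assume $|\nabla\Psi(x)-\nabla\Psi(y)|\gtrsim|x-y|$ on the compact support of $A$, and $|\partial^\gamma A|\lesssim h^{-|\gamma|/2}$. Then
\begin{equation}\label{sp}
\Big|\int_{\rr^n} e^{i\Psi/h}A\,dx\Big|\lesssim\int_{\supp A}\lan h^{-1/2}\nabla\Psi\ran^{-n-1}dx\lesssim h^{n/2}.
\end{equation}
This follows by integrating by parts with $(1+|\nabla\Psi|^2/h)^{-1}(1-i\nabla\Psi\cdot\nabla)$.

Let $B'\supset B$ be a closed ball. A point $(x,\xi)$ with $\xi\ne0$ is \emph{outgoing} if $x+[0,\infty)\xi$ misses $B'$, and \emph{incoming} if $(x,-\xi)$ is outgoing. Unless another ball is specified, $B'=B$.

\begin{lemma}\label{Lout}
Let $v$ be microlocalized in a compact set of outgoing points. Then, uniformly for $0\le\tau\le t$,
\[
\|U_0(\tau)v\|_{H^2(B')}+\|U(\tau)v-U_0(\tau)v\|_{L^2}=O(h^\infty).
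\]
For incoming points the same holds when $-t\le\tau\le0$.
\end{lemma}
\begin{proof}
Up to $O(h^\infty)$, $U_0(\tau)$ acts on $v$ by the kernel
\[
(2\pi h)^{-d}\int e^{i((x-y)\cdot\xi-\ell|\xi|^2)/h}c(y,\xi)\,d\xi,\qquad \ell=\tau/h,
\]
with $c\in C_c^\infty$ supported in outgoing points. For $x\in B'$ we have $|x-y-2\ell\xi|\gtrsim1+\ell$. Integration by parts gives the first bound. The second follows from Duhamel's formula, because $H+\Delta$ has coefficients supported in $B$. The incoming case follows by complex conjugation.
\end{proof}

The next lemma is a form of the microlocal smoothing effect of \cite{CKS}.

\begin{lemma}\label{Ldecay}
Let $A,A'$ be differential operators of orders $j,j'$ with coefficients in $C_c^\infty$, and let $0\le\tau\le t$.
\begin{enumerate}
\item If $N\not\sim N'$, then $\|P_{N'}A'U(\tau)AP_N\|\lesssim(N+N')^{-L}$.
\item If $N\sim N'$ and $g$ is non-trapping, then $\|P_{N'}A'U(\tau)AP_N\|\lesssim N^{j+j'}\lan N\tau\ran^{-2}$.
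\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $h=1/\max\{N,N'\}$ is small. For unit vectors $f,\phi\in L^2$ put $v=h^jAP_Nf$ and $v'=h^{j'}A'^*P_{N'}\phi$. We have to bound $\lan U(\tau)v,v'\ran$.

In case (1), one of $v,v'$ is microlocalized in $|\xi|\le C/C_0$ and the other in $1/2\le|\xi|\le3$. Insert an operator $\psi(h^2H)$ separating these regions. It commutes with $U(\tau)$, so (S1) gives $O(h^\infty)$.

In case (2), $v$ is microlocalized in a compact set $Z\subset\{\xi\neq0\}$. Let $B'$ contain the supports of the coefficients of $A'$. The set of outgoing points is open and forward invariant. By non-trapping and compactness, it contains $\Phi^{\ell_0}(Z)$ for some $\ell_0$. The pairing is $O(1)$ for $\tau\le\ell_0h$. For $\ell_0h\le\tau\le t$ it is $O(h^\infty)$, by (S2) and Lemma \ref{Lout}.
\end{proof}

\subsection{The rank of the asymptotic momentum}
Trapping is allowed in this subsection. On the open set of points whose forward trajectory escapes to infinity, define
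\[
\calW(x,\xi)=(x^+,\xi^+)=\lim_{\ell\to\infty}\Phi_0^{-\ell}\Phi^\ell(x,\xi).
\]
Locally the limit is reached at a finite $\ell$. Hence $\calW$ is smooth and symplectic, and $|\xi^+|=|\xi|_{g(x)}$. Call $(x,\xi)$ \emph{regular} if $\partial_\xi\xi^+$ is invertible there. Near a regular point, the equation $\xi^+(x,\xi)=\eta$ has a smooth solution $\xi=\Xi(x,\eta)$, and
\[
\partial_x\Xi=-(\partial_\xi\xi^+)^{-1}\partial_x\xi^+ .
\]
This matrix is symmetric, because the level sets of $\xi^+$ are Lagrangian.

\begin{proposition}[Maximal rank]\label{Prank}\leavevmode
\begin{enumerate}
\item If $g\ne g_0$, there is a regular point at which $\rank\partial_x\xi^+=d$.
\item If $g$ is curved, there is an incoming regular point $(x_0,\xi_0)$ at which $\ker\partial_x\xi^+=\rr\xi_0$.
\end{enumerate}
\end{proposition}

The proof uses the following consequence of the developability argument in \cite{HN}. We include its proof.

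\begin{lemma}\label{LHN}
Let $\mathbb H\subset\rr^n$ be an open half-space. Let $F:\mathbb H\to\rr^n$ be smooth, with $dF$ symmetric, and let $F$ vanish outside a bounded set. If $\det dF\equiv0$, then $F\equiv0$.
\end{lemma}
\begin{proof}
Suppose that the maximal rank $r$ of $dF$ satisfies $1\le r<n$. Let $O$ be the bounded open set where it is attained. Near a point of $O$, the image of $F$ is an $r$-dimensional submanifold. By symmetry, $\ker dF(x)$ is its normal space at $F(x)$. So the tangent spaces of each level set are locally constant, and the level sets are locally affine. Consequently, $F$ is constant on every segment in $O$ that starts at a point $x$ in a direction of $\ker dF(x)$.

Take $x_0\in O$ and $0\ne e\in\ker dF(x_0)$. Choose the sign of $e$ so that $x_0+[0,\infty)e\subset\mathbb H$. Extend $e$ to a smooth section $e(x)$ of $\ker dF$ near $x_0$. Let $\lambda_1<\infty$ be the first $\lambda>0$ with $x_0+\lambda e\notin O$. For each $0<\lambda<\lambda_1$ we have $F(x+\lambda e(x))=F(x)$ for $x$ close to $x_0$. Differentiation gives
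\[
dF(x_0+\lambda e)\,\big(I+\lambda\,de(x_0)\big)=dF(x_0).
\]
Letting $\lambda\to\lambda_1$, we find $\rank dF(x_0+\lambda_1e)\ge r$, a contradiction. Thus $dF\equiv0$, and so $F\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prank}]
(1) Let $c=\max_{x\in\Gamma}x_d$ and $\mathcal D=\{|\xi-e_d|\le1/2\}$. For $\xi\in \mathcal D$ we have $\calW(x,\xi)=(x,\xi)$ when $x_d\ge c$, and also when $x_d\ge c-1$ and $|x|$ is large. By continuity, $d\calW=I$ on $\{x_d\ge c\}\times \mathcal D$.

Put $\mathbb H=\{x_d>c-\epsilon\}$. By compactness, for small $\epsilon$ the map $\xi^+(x,\cdot)$ is defined and $C^1$-close to the identity on $\mathcal D$, uniformly for $x\in\mathbb H$. So $\Xi(x,\eta)$ is defined for $x\in\mathbb H$ and $|\eta-e_d|<1/4$. Moreover, $\Xi(\cdot,\eta)-\eta$ vanishes outside a bounded set.

If (1) fails, Lemma \ref{LHN} gives $\Xi(x,\eta)=\eta$. Then $|\eta|_{g(x)}=|\eta|$ for all $x\in\mathbb H$ and an open set of $\eta$. Hence $g=g_0$ on the open set $\mathbb H$, which is impossible since $\mathbb H$ meets $\Gamma$.

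(2) Let $Z=\{(x,\xi):x\cdot\xi<-R|\xi|\}$, and let $b(x,\xi)$ be the distance from $0$ to the line $x+\rr\xi$. Call a point of $Z$ \emph{free} if $\calW$ is defined there and fixes it. Equivalently, $\Phi^\ell(x,\xi)=\Phi_0^\ell(x,\xi)$ for one, and then every, $\ell$ with $(x+2\ell\xi)\cdot\xi>R|\xi|$. Thus the free points form a closed subset of $Z$. Let $b_*\in[0,R]$ be the least number such that all points with $b\ge b_*$ are free.

\emph{We claim that $b_*>0$.} Suppose not. Then every unit-speed geodesic coming from infinity agrees, outside $B$, with a single unit-speed straight line. In particular it spends time at most $2R$ in $B$. The unit vectors tangent to such geodesics therefore form an open and closed set. The unit tangent bundle is connected, so every geodesic is of this kind.

It follows that every geodesic arc joining two points $x,y\notin B$ has length $|x-y|$. By completeness, $d_g(x,y)=|x-y|$ for such points. Hence all geodesics are globally minimizing, and there are no conjugate points. By \cite[Theorem A]{Cr}, a complete metric on $\rd$ without conjugate points which is Euclidean outside a compact set is isometric to $g_0$. This contradicts the assumption that $g$ is curved, and proves the claim.

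By continuity, $d\calW=I$ on $\{b\ge b_*\}$. Apply the implicit function theorem along the compact set of points $(z-2R\eta,\eta)$ with $|\eta|=1$, $z\in\eta^\perp$ and $|z|=b_*$. We obtain $\epsilon\in(0,b_*)$ and a smooth solution
\[
\Xi(z-2R\eta,\eta),\qquad |\eta|=1,\quad z\in\eta^\perp,\quad|z|>b_*-\epsilon .
\]
It is a unit vector close to $\eta$, and it equals $\eta$ for $|z|\ge b_*$. The corresponding points are regular and incoming.

Let $F_\eta(z)$ be the projection of this vector onto $\eta^\perp$. Then $dF_\eta$ is symmetric. If it is invertible somewhere, then $\rank\partial_x\xi^+\ge d-1$ at the corresponding point $(x_0,\xi_0)$. Since $\xi^+$ is constant along the incoming ray, $\xi_0$ lies in the kernel, and (2) follows.

Otherwise apply Lemma \ref{LHN} on each half-space $\{z\in\eta^\perp:z\cdot e>b_*-\epsilon\}$, where $e\in\eta^\perp$ and $|e|=1$. We get $F_\eta\equiv0$, hence $\Xi=\eta$. By homogeneity and invariance along rays, $\xi^+=\xi$ on $Z\cap\{b>b_*-\epsilon\}$. Since $\calW$ is symplectic, this forces $\partial_xx^+=I$ there. Moving $x$ radially away from the axis $\rr\xi$ shows that $x^+=x$. So all these points are free, contrary to the minimality of $b_*$.
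\end{proof}

\section{Boundedness on $M^{p,q}$ for non-trapping metrics}

\subsection{The proof of Theorem \ref{T1}: sufficiency part}
The Euclidean case is known \cite{BGOR}. Take a real $\chi\in C_c^\infty$ equal to $1$ near $B$, and choose $w$ in Subsection 2.2 positive on $\supp\chi$.

\textbf{Case 1: $g$ is flat.}
There is an isometry $\psi:(\rd,g)\to(\rd,g_0)$. On the connected set $\rd\setminus B$ it is a rigid motion, which we may take to be the identity. Then
\[
e^{it\Delta_g}=(I+K_+)U_0(t)(I+K_-),\qquad K_\pm f=f\circ\psi^{\pm1}-f,
\]
and $K_\pm=\chi K_\pm\chi$. The operator $P_{N'}w^{-2}K_\pm w^{-2}P_N$ has norm $O(1)$. For $N\not\sim N'$ its norm is $O((N+N')^{-L})$, by non-stationary phase. Proposition \ref{Ploc}(1) and \eqref{dyadic} give $K_\pm\in\calL(M^{p,q}_{d\alpha},M^{p,q})$.

This handles $K_+U_0(t)$ and $U_0(t)K_-$. The remaining term $K_+U_0(t)K_-$ has a smooth compactly supported kernel, because $\chi U_0(t)\chi$ does.

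\textbf{Case 2: $g$ is curved.}
We separate the exterior region by a cutoff, as is customary in proofs of Strichartz estimates \cite{ST}. Put $J=1-\chi$ and $Q=[\Delta,\chi]$. Since $H=-\Delta$ near $\supp J$, Duhamel's formula gives
\begin{align*}
U(t)J&=JU_0(t)-i\int_0^tU(t-r)QU_0(r)\,dr,\\
JU(t)&=U_0(t)J+i\int_0^tU_0(t-\tau)QU(\tau)\,d\tau .
\end{align*}
Substituting these into $U=\chi U\chi+JU\chi+\chi UJ+JUJ$, we find
\begin{equation}\label{dec}
U(t)=U_0(t)J\chi+JU_0(t)+X_1+X_2+X_3+X_4+X_5,
\end{equation}
where $X_1=\chi U(t)\chi$ and
\begin{align*}
X_2&=i\int_0^tU_0(t-\tau)\,QU(\tau)\chi\,d\tau,\\
X_3&=-i\int_0^t\chi U(\tau)Q\,U_0(t-\tau)\,d\tau,\\
X_4&=-iU_0(t)\int_0^tU_0(-r)\,JQ\,U_0(r)\,dr,\\
X_5&=\int_0^tU_0(t-\tau)\int_0^{t-\tau}U_0(-r)\,QU(\tau)Q\,U_0(r)\,dr\,d\tau .
\end{align*}
The first two terms of \eqref{dec} are bounded on $M^{p,q}$. Each $X_i$ is built from free propagators and one localized operator
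\[
Y\in\{\chi U(t)\chi,\ QU(\tau)\chi,\ \chi U(\tau)Q,\ JQ,\ QU(\tau)Q\}.
\]
In $S_{N'}X_iS_N$ we may replace $Y$ by $w^2Kw^2$, where $K=P_{N'}w^{-2}Yw^{-2}P_N$. Lemma \ref{Ldecay} applies to $K$, with $\tau=0$ in the case $Y=JQ$.

For $N\not\sim N'$, Lemma \ref{Ldecay}(1) and Proposition \ref{Ploc}(1) give the second bound in \eqref{dyadic}. This step does not use non-trapping.

Let $N\sim N'$. By Lemma \ref{Ldecay}(2) and Proposition \ref{Ploc}(1),
\[
\sum_{i=1}^3\|S_{N'}X_iS_N\|_{\calL(M^{p,q})}\lesssim N^{d\alpha}\Big(1+\int_0^tN\lan N\tau\ran^{-2}d\tau\Big)\lesssim N^{d\alpha}.
\]
For the last two terms, apply Proposition \ref{Ploc}(2) to the integral in $r$:
\[
\sum_{i=4}^5\|S_{N'}X_iS_N\|_{\calL(M^{p,q})}\lesssim N^{\sigma-1}\Big(N+\int_0^tN^2\lan N\tau\ran^{-2}d\tau\Big)\lesssim N^\sigma .
\]
Thus \eqref{dyadic} holds with $s=\sigma$. \qed

\subsection{The proof of Theorem \ref{T1}: necessity part}
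Non-trapping is not used in this subsection. If $g=g_0$, testing on one wave packet gives $s\ge0$. In general, statement (1) implies
\begin{equation}\label{test}
|\lan U(t)f,\phi\ran|\lesssim N^s\|f\|_{M^{p,q}}\|\phi\|_{M^{p',q'}}
\end{equation}
for Schwartz functions $f,\phi$ with spectra in $\{N/C\le|\xi|\le CN\}$. By \eqref{sym}, this inequality also holds with $(p',q')$ in place of $(p,q)$. We may therefore assume $q\le2$, so that $\alpha=1/q-1/2$.

Let $(x_0,\xi_0)$ be a point given by Proposition \ref{Prank}. By homogeneity and a rotation we may assume $\xi_0=e_d$. Fix $\ell$ such that $\Phi^\ell(x_0,\xi_0)$ is outgoing. Since the point is regular, $\Phi^\ell$ has a generating function $\varphi$ near it, with $\nabla_x\varphi=\Xi$. We apply (S3) with $h=1/N$ and with $\chi_1$ supported outside $B$.

Let $\zeta\in C_c^\infty$ have unit $L^2$ norm and sufficiently small support near $0$. Put $\Sigma=\sum_{N/C\le|k|\le CN}\square_k$, with $C$ large. On the functions $f_m,v_m$ below, $\Sigma$ acts as the identity up to $O(h^\infty)$.

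\textbf{Step 1: $s\ge d\alpha$ if $g\ne g_0$.}
Use the point of Proposition \ref{Prank}(1), and set
\[
f_0=\zeta(x-x_0)e^{iNx_d},\qquad v_0=\chi_1U(\ell h)f_0 .
\]
As $\nabla_x^2\varphi$ is invertible, (S3) and \eqref{sp} give $\|\hat v_0\|_{L^\infty}\lesssim N^{-d/2}$. Take $f=\Sigma f_0$ and $\phi=U_0(t-\ell h)\Sigma v_0$. By Lemma \ref{Lout}, $\lan U(t)f,\phi\ran\to1$. By Lemma \ref{Lsyn},
\[
\|f\|_{M^{p,q}}\lesssim1,\qquad\|\phi\|_{M^{p',q'}}\lesssim N^{-d/2+d/q'}=N^{-d\alpha}.
\]
Now \eqref{test} gives $s\ge d\alpha$.

\textbf{Step 2: two families of packets for curved $g$.}
Use the point of Proposition \ref{Prank}(2). Write $n=d-1$ and $x=(x',x_d)$. With $c>0$ small, define for $1\le m\le cN$
\[
f_m=\delta^{-n/2}\zeta\Big(\frac{x'-z_m}\delta,\,x_d-x_{0,d}\Big)e^{iN\omega_m\cdot x},\qquad v_m=\chi_1U(\ell h)f_m .
\]
We make two choices of the parameters.
\begin{itemize}
\item[(I)] $\delta=1$, $z_m=x_0'$, and the $\omega_m$ are $h$-separated unit vectors close to $e_d$.
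\item[(II)] ($d\ge3$) $\delta=N^{-1/n}$, $\omega_m=e_d$, and the $z_m$ are $\delta$-separated points close to $x_0'$.
\end{itemize}
In both cases $\delta\ge h^{1/2}$, and the $f_m$ are uniformly microlocalized near $(x_0,e_d)$.

The symmetric matrix $\nabla^2_x\varphi(x_0,\eta_0)$ has kernel $\rr e_d$, so $\nabla_{x'}^2\varphi$ is invertible there. Applying \eqref{sp} in the variable $x'$, we get
\begin{equation}\label{flat}
\|\hat v_m\|_{L^\infty}\lesssim(N\delta)^{-n/2}.
\end{equation}
Next, $\|(\Delta+N^2)f_m\|_{L^2}\lesssim N+\delta^{-2}\lesssim N$. The operator $H$ commutes with $U$ and equals $-\Delta$ near the supports of $f_m$ and $v_m$. Hence
\begin{equation}\label{shell}
\|(\Delta+N^2)v_m\|_{L^2}\lesssim N .
\end{equation}
In case (II) put $\eta_m=\xi^+((z_m,x_{0,d}),e_d)$. Since $\partial_{x'}\xi^+$ is injective, $|\eta_m-\eta_{m'}|\gtrsim\delta$ for $m\ne m'$. The symbol $\xi^+-\eta_m$ vanishes locally on $\{x'=z_m,\ \xi=e_d\}$. By Egorov's theorem and Taylor's formula,
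\begin{equation}\label{cap}
\|(hD-\eta_m)v_m\|_{L^2}\lesssim\|(x'-z_m)f_m\|_{L^2}+\|(hD-e_d)f_m\|_{L^2}+h\lesssim\delta .
\end{equation}

For a large constant $\Lambda$ let $E=\{k\in\mathbb Z^d:\big||k|-N\big|\le\Lambda\}$, so that $\#E\lesssim N^n$. Set
\[
E_m=E\ \text{ in case (I)},\qquad E_m=\{k\in E:|k-N\eta_m|\le\Lambda N\delta\}\ \text{ in case (II)}.
\]
In case (II) each $k$ belongs to $O(1)$ of the sets $E_m$. Put $\tilde v_m=\sum_{k\in E_m}\square_kv_m$. By \eqref{shell}, \eqref{cap} and Chebyshev's inequality, we can fix $\Lambda$ so that $\lan v_m,\tilde v_m\ran\ge1/2$ for all large $N$.

\textbf{Step 3: scattering at $cN$ different times.}
Let $t_m=t/3+m/N$. These times lie in $[t/3,2t/3]$ if $c$ is small. For signs $\varepsilon_m=\pm1$ put
\[
f=\sum_m\varepsilon_mU_0(-t_m)\Sigma f_m,\qquad
\phi=\sum_m\varepsilon_mU_0(t-t_m-\ell h)\tilde v_m .
\]
Apply Lemma \ref{Lout} to the incoming $f_m$ and to the outgoing $v_m$. It gives
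\[
U(t)U_0(-t_m)\Sigma f_m=U_0(t-t_m-\ell h)v_m+O(h^\infty)\quad\text{in }L^2 .
\]
The average of $\lan U(t)f,\phi\ran$ over all signs is thus $\sum_m\lan v_m,\tilde v_m\ran+O(h^\infty)$. So for some choice of signs,
\begin{equation}\label{big}
|\lan U(t)f,\phi\ran|\gtrsim N .
\end{equation}

In case (I), $\gamma_k(f_m)\lesssim\lan k-N\omega_m\ran^{-d-1}$, and the points $N\omega_m$ are $1$-separated. Lemma \ref{Lsyn} and \eqref{flat} give
\[
\|f\|_{M^{p,q}}\lesssim N^{1/q},\qquad\|\phi\|_{M^{p',q'}}\lesssim N^{-n/2+n/q'+1/p'} .
\]
From \eqref{test} and \eqref{big} we conclude that
\begin{equation}\label{nec1}
s\ge(d-2)(1/q-1/2)+(1/p-1/2).
\end{equation}

In case (II), $\gamma_k(f_m)\lesssim\delta^{n/2}\lan(\delta k',k_d-N)\ran^{-d-1}$. Using $\delta^{-n}=N$ and the bounded overlap of the $E_m$, we obtain
\[
\|f\|_{M^{p,q}}\lesssim N^{\alpha+1/p},\qquad
\|\phi\|_{M^{p',q'}}\lesssim(N\delta)^{-n/2}N^{n/q'}=N^{1/2-n\alpha}.
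\]
Hence $s\ge(d-2)\alpha+(1/2-1/p)$. Together with \eqref{nec1}, this proves $s\ge(d-2)\alpha+\beta$ for $d\ge3$.

For $d=2$, note that the proof of \eqref{nec1} did not use $q\le2$. Applying it to both $(p,q)$ and $(p',q')$ gives $s\ge\beta$. With Step 1, we have $s\ge\sigma$ in every dimension $d\ge2$. \qed

\section{Boundedness on $M^{p,q}$ without the non-trapping condition}

\subsection{The proof of Theorem \ref{T2}: sufficiency part}
Statement (2) implies (1), by unitarity and Theorem \ref{T1}. It remains to prove boundedness for $s=d\alpha+\beta$.

We use the exterior resolvent estimate of Cardoso--Vodev \cite{CV}, which holds regardless of trapping. There is $R_1$ such that, for every $\chi_e\in C_c^\infty(\{|x|>R_1\})$ and all large $\lambda$,
\begin{equation}\label{CV}
\|\chi_e(H-\lambda\pm i\epsilon)^{-1}\chi_e\|\lesssim\lambda^{-1/2},\qquad0<\epsilon\le1 .
\end{equation}
In \eqref{dec} choose $\chi=1$ near $\{|x|\le\max(R,R_1)\}$.

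The blocks with $N\not\sim N'$ were estimated in Subsection 3.1. For $N\sim N'$ it suffices to show
\begin{equation}\label{goal}
\|S_{N'}X_iS_N\|_{\calL(M^{p,2})}\lesssim N^\beta,\qquad1\le i\le5.
\end{equation}
Indeed, only $O(N^d)$ cubes are involved, so passing from $l^2$ to $l^q$ costs $N^{d\alpha}$. For $X_1$ and $X_4$, \eqref{goal} follows from Proposition \ref{Ploc} and the trivial bounds $\|K\|\lesssim1$ and $\|K\|\lesssim N$.

Let $A,A'$ be first-order differential operators with coefficients in $C_c^\infty(\{|x|>R_1\})$. We claim that
\[
\sup_{\lambda\in\rr}\|P_{N'}A'(H-\lambda\pm i)^{-1}AP_N\|\lesssim N .
\]
We may assume that $N$ is large. If $N^2/C\le\lambda\le CN^2$, the claim follows from \eqref{CV}. For the other $\lambda$, use (S1) to insert $\psi(H/N^2)$ with $\psi\in C_c^\infty(0,\infty)$. If $C$ is large, the resolvent is $O(N^{-2})$ on the range of this operator, and the claim follows again.

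Multiply $U(\tau)$ by $e^{-|\tau|}$ and apply Plancherel's theorem in time. We find that convolution with $1_{\pm\tau>0}P_{N'}A'U(\tau)AP_N$ has norm $O(N)$ on $L^2([0,t];L^2)$. By the $TT^*$ argument, we also have
\[
\|P_{N'}A'U(\pm\tau)u\|_{L^2([0,t];L^2)}\lesssim N^{1/2}\|u\|_{L^2}.
\]
On the other hand, \eqref{res2} gives $\|\chi S_Nf\|_{L^2}\lesssim\|f\|_{M^{p,2}}$ and
\[
\|w^2U_0(r)S_Nf\|_{L^2([0,t];L^2)}\lesssim N^{-1/2+(1/2-1/p)_+}\|f\|_{M^{p,2}} .
\]
Pair $X_iS_Nf$ with $S_{N'}\phi$, and apply these bounds to $f\in M^{p,2}$ and $U_0(-t)\phi\in M^{p',2}$. For $X_2$, and by duality for $X_3$, we get $N^{1/2}N^{-1/2+\beta}$. For $X_5$ we change variables to $(r,r+\tau)$ and get $N\cdot N^{-1+\beta}$. This proves \eqref{goal}. \qed

\subsection{The proof of Theorem \ref{T2}: necessity part}
Subsection 3.2 applies to every metric that is Euclidean outside a compact set. So condition (2) of Theorem \ref{T1} is necessary. Take $s=0$. If $g\neq g_0$, the condition forces $\alpha=0$. If $g$ is curved, it also forces $\beta=0$. \qed

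\section{Boundedness on $M^p$ for non-decaying perturbations}

The reduction to $U(t)$ and the identity \eqref{sym} remain valid here, with $V$ bounded together with its derivatives. We use the equivalent norm $\|\lan\xi\ran^s\mathcal Vf(x,\xi)\|_{L^p(\rr^{2d})}$ on $M^p_s$, where $\mathcal V$ is the short-time Fourier transform with a window $\zeta\in C_c^\infty$ \cite{Gr}.

\subsection{The proof of Theorem \ref{T3}: sufficiency part}
For $y,k\in\rd$ put $N=\lan k\ran$ and $u(\tau)=U(\tau)(e^{ik\cdot x}\zeta(x-y))$. By ellipticity, $U(\tau)$ is uniformly bounded on every Sobolev space $H^m$, $m\in\rr$. The commutator $[H,(x-y)^\gamma]$ is a sum of terms $A_{\gamma'}(x-y)^{\gamma'}$ with $|\gamma'|<|\gamma|$. Here each $A_{\gamma'}$ has order at most one, and its coefficients are bounded with all derivatives. Duhamel's formula and induction on $|\gamma|$ give
\[
\|(x-y)^\gamma u(\tau)\|_{H^m}\lesssim N^{m+|\gamma|},\qquad|\tau|\le t,\quad m\in\rr .
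\]
Consequently,
\[
\Big\|\Big(\frac{|x-y|}N+\frac{\lan\xi\ran}N+\frac N{\lan\xi\ran}\Big)^L\mathcal Vu(\pm t)\Big\|_{L^2}\lesssim1 .
\]
By Cauchy--Schwarz, $\|(1+N/\lan\xi\ran)^d\,\mathcal Vu(\pm t)\|_{L^1}\lesssim N^d$. The inversion formula for $\mathcal V$ now shows that $U(\pm t)$ maps $M^1_d$ to $M^1$, and $M^1$ to $M^1_{-d}$. By duality, $U(t)$ maps $M^\infty_d$ to $M^\infty$. Interpolation with $L^2$ gives the exponent $2d\beta$. \qed

\subsection{The proof of Theorem \ref{T3}: necessity part}
Let $\psi(x)=x+\frac12\sin x$, and take the flat periodic metric $g=\sum_j\psi'(x_j)^2dx_j^2$. Then $U(t)$ is the $d$-fold tensor power of
\[
U_1=\mathcal Ce^{it\partial^2}\mathcal C^{-1},\qquad\mathcal CF=\sqrt{\psi'}\;F\circ\psi .
\]
Let $f_1=\zeta_1(x)e^{iNx}$, where $\zeta_1\in C_c^\infty(0,\pi)$ has unit $L^2$ norm. The explicit free kernel gives
\[
u:=U_1f_1=\mathcal C\big(e^{iy^2/4t}A(y)\big),\qquad
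A(y)=\frac1{\sqrt{4\pi it}}\int e^{-iyz/2t}e^{iz^2/4t}\,\mathcal C^{-1}f_1(z)\,dz .
\]
On the support of the integrand, $(\psi^{-1})''\ne0$. So $|A|+|A'|\lesssim N^{-1/2}$ by van der Corput's lemma. By non-stationary phase, all but $o(1)$ of the mass of $u$ lies in $\{N/C\le|x|\le CN\}$.

Since $|u|^2\lesssim1/N$, we can choose a smooth cutoff $0\le\vartheta\le1$, with $|\vartheta'|\lesssim1$, such that $\int\vartheta|u|^2\ge1/2$ and
\[
\supp\vartheta\subset\{N/(2C)\le|x|\le2CN,\ |\sin x|\ge c\}.
\]
On this set $|(\psi^2)''|\gtrsim N$ for large $N$. A second application of van der Corput's lemma gives $\|\vartheta u\|_{M^\infty}\lesssim N^{-1}$.

We have $\|\vartheta u\|_{H^1}\lesssim N$. Let $\phi_1$ be a smooth truncation of $\vartheta u$ to frequencies $|\xi|\le C'N$, with $C'$ large. Then $|\lan U_1f_1,\phi_1\ran|\ge1/4$. Let $f,\phi$ be the $d$-fold tensor powers of $f_1,\phi_1$. Interpolating between the $M^\infty$ and $L^2$ bounds, we get for $1\le r\le2$
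\[
|\lan U(t)f,\phi\ran|\gtrsim1,\qquad\|f\|_{M^r}\lesssim1,\qquad\|\phi\|_{M^{r'}}\lesssim N^{-2d(1/r-1/2)} .
\]
Suppose that (1) holds. If $p\le2$, take $r=p$ and use $\|f\|_{M^p_s}\lesssim N^s$. This gives $s\ge2d\beta$. If $p>2$, take $r=p'$ and use \eqref{sym} together with $\|\bar\phi\|_{M^p_s}\lesssim N^{s_+}\|\phi\|_{M^p}$. This gives $s_+\ge2d\beta>0$, and so again $s\ge2d\beta$. \qed

\end{document}
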